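# A short proof of the Li–Yau inequality for varifolds in Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Scharrer's Li–Yau inequality for 2-varifolds under an upper sectional curvature bound $b$, including the existence of the density, without a monotonicity formula. We test the first variation with the smooth field $\nabla\log(w+t)$, where $w$ is the squared chordal distance of the model space, and complete a square. One computation covers all signs of $b$. It also gives the optimal area coefficient for $b>0$, which Scharrer left open.

## 1. Introduction

### Setting

Let $(N,g)$ be a Riemannian manifold of dimension at least 2, not necessarily complete. Fix $p\in N$ and put $r=d(p,\cdot)$. An open neighbourhood $U$ of $p$ is *geodesically star-shaped* if it is the diffeomorphic image under $\exp_p$ of an open set that is star-shaped about $0$, and its radial geodesics minimise length. Thus $r=|\exp_p^{-1}|$ on $U$.

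A *2-varifold* $V$ is a Radon measure on the set of pairs $(x,T)$, where $T\subset T_xN$ is a 2-plane. Its projection to $N$ is $\mu=\|V\|$. If $V$ has generalised mean curvature $H$, then
$$
\int \operatorname{div}_T X\,dV=-\int\langle X,H\rangle\,d\mu+\int\langle X,\eta\rangle\,d\sigma \tag{1}
$$
for all smooth compactly supported vector fields $X$. Here $|\eta|\le1$, and $\sigma=\|\delta V\|_{\rm sing}$ is a Radon measure supported in $\operatorname{spt}\mu$. The *density* at $p$, if it exists, is
$$
\Theta(p)=\lim_{\rho\downarrow0}\frac{\mu(\bar B_\rho(p))}{\pi\rho^2}.
$$
For $b\in\mathbb R$, let $\operatorname{sn}$ solve $\operatorname{sn}''=-b\operatorname{sn}$ with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$. Put $\operatorname{ct}=\operatorname{sn}'/\operatorname{sn}$.

**Theorem.** *Let $b\in\mathbb R$, and let $V$ be a 2-varifold with generalised mean curvature $H$. Assume:*

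* **(a)** *$\operatorname{spt}\mu$ is a compact subset of a geodesically star-shaped neighbourhood $U$ of $p$, and $p\notin\operatorname{spt}\sigma$;*
* **(b)** *$H\in L^2(\mu)$, and $H(x)\perp T$ for $V$-almost all $(x,T)$;*
* **(c)** *the sectional curvature satisfies $K\le b$ along the radial geodesics from $p$ to $\operatorname{spt}\mu$;*
* **(d)** *if $b>0$, then $r<\pi/\sqrt b$ on $\operatorname{spt}\mu$.*

*Then $\Theta(p)$ exists and is finite, and*
$$
4\pi\,\Theta(p)\le\frac14\int|H|^2\,d\mu+b\,\mu(N)+\int\operatorname{ct}(r/2)\,\langle\nabla r,\eta\rangle\,d\sigma. \tag{2}
$$

No rectifiability or lower density bound is assumed.

### Previous results

Li and Yau [LY] proved (2) for closed immersed surfaces in $\mathbb R^n$, using conformal volume. Simon [Si] obtained it from a monotonicity formula, which Kuwert and Schätzle [KS] extended to integral varifolds. Schulze [Sz] proved the corresponding Willmore inequality, with $4\pi$ on the left, for integral varifolds in Cartan–Hadamard manifolds.

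Chai [C] proved (2) for smooth surfaces in $\mathbb H^n$, together with the analogous monotonicity formula in $\mathbb S^n$. He remarked that his method extends to upper curvature bounds. Recently LeFloch [L] treated smooth surfaces in 3-manifolds that may cross the cut locus.

The most general varifold result I know is Scharrer's [S, Theorem 1.7]. It asserts that $\Theta(p)$ exists and that
$$
4\pi\,\Theta(p)\le\frac14\int|H|^2\,d\mu+Cb\,\mu(N)+\int t_b(r)\,d\sigma, \tag{3}
$$
with the following data.

| | $C$ | $t_b(r)$ | condition on $\operatorname{spt}\mu$ |
|---|---|---|---|
| $b>0$ | $16/\pi^2$ | $2/r$ | $r<\pi/(2\sqrt b)$ |
| $b=0$ | $1$ | $2/r$ | none |
| $b<0$ | $1$ | $2\operatorname{ct}(r/2)$ | none |

In each case $b\le Cb$ and $0<\operatorname{ct}(r/2)\le t_b(r)$, so (2) implies (3).

One hypothesis needs comment. The statement in [S] asks for $K\le b$ only on $\operatorname{spt}\mu$, but its proof applies a Hessian comparison theorem that assumes $K\le b$ on $U$ [S, Lemma 2.5]. Hypothesis (c) is weaker than the latter assumption. It cannot be weakened to a bound on the support alone: the appendix shows that (3) then fails for every $b$.

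### What is new

The main contribution is the proof. The first-variation proofs in [Si, KS, C, L] are built on a radial field that is singular at $p$. They truncate it or excise a ball, and then control the resulting terms. For varifolds, this control comes from a separate analysis of density ratios. In [S] the argument consists of:

* two monotonicity inequalities, one for each sign of $b$ (Lemmas 3.1 and 3.7);
* a third monotonicity inequality, used to exclude atoms (Lemmas 3.3 and 3.5);
* a theorem on the existence of the density (Theorem 3.6);
* a final passage to the limit in two radii (Section 3.1).

We replace all of this by one exact identity, (6) below. The test field is smooth, so there is no truncation at $p$, no approximation of Lipschitz fields and no error term to estimate. The existence of the density follows from the same identity by a short argument with the Weierstrass approximation theorem.

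The proof also improves (3). For $b>0$ it doubles the admissible radius and gives $C=1$. This answers the question in [S, Remark 1.10], with the value that Chai's spherical formula suggests. For $b<0$ it halves the boundary weight.

Several ideas are borrowed. Completing the square is Simon's device, and the singular limit $t=0$ of our field is Chai's field. In $\mathbb R^n$, the kernel $4t/(|x|^2+t)^2$ below is the conformal volume weight of Li and Yau; see also [B]. Step 4 is Karamata's method [K] for the Hardy–Littlewood Tauberian theorem, written out in full.

## 2. Proof of the theorem

The only geometric input is the standard Hessian comparison theorem [Pe, Theorem 6.4.3]. Under (a), (c) and (d), it gives
$$
\nabla^2r\ge\operatorname{ct}(r)\,(g-dr\otimes dr)\qquad\text{on }\operatorname{spt}\mu\setminus\{p\}.
$$
Remark 3 recalls why the curvature bound along radial geodesics suffices.

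### Step 1. The chordal distance

Put $w=4\operatorname{sn}^2(r/2)\ge0$. Explicitly, $w=r^2$ if $b=0$, $w=2-2\cos r$ if $b=1$, and $w=2\cosh r-2$ if $b=-1$. Since $w$ is an even analytic function of $r$, it is smooth on $U$. As a function of $r$, it satisfies $w=r^2+O(r^4)$ and
$$
w'=2\operatorname{sn}(r)=w\operatorname{ct}(r/2),\qquad w''=2\operatorname{sn}'(r)=2-bw,\qquad (w')^2=4w-bw^2.
$$
By Hessian comparison,
$$
\nabla^2w=w''\,dr\otimes dr+w'\,\nabla^2r\ge(2-bw)\,g
$$
on $\operatorname{spt}\mu\setminus\{p\}$, while $\nabla^2w=2g$ at $p$. Taking the trace over $T$, we have on $\operatorname{spt}\mu$
$$
E:=\operatorname{div}_T\nabla w-(4-2bw)\ge0,\qquad |\nabla w|^2=4w-bw^2. \tag{4}
$$

### Step 2. The identity

For $t>0$ let
$$
X_t=\nabla\log(w+t)=\frac{\nabla w}{w+t}.
$$
This field is smooth near the compact set $\operatorname{spt}\mu$, so it is admissible in (1). Write $X_t^\perp$ for its component normal to $T$. By (4),
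$$
\begin{aligned}
\operatorname{div}_TX_t
&=\frac{4-2bw+E}{w+t}-\frac{4w-bw^2}{(w+t)^2}+|X_t^\perp|^2\\
&=\frac{(4+bt)\,t}{(w+t)^2}-b+\frac{E}{w+t}+|X_t^\perp|^2 .
\end{aligned}\tag{5}
$$
Insert this in (1), use $\langle X_t,H\rangle=\langle X_t^\perp,H\rangle$, and add $\frac14\int|H|^2\,d\mu$ to both sides. The result is
$$
(4+bt)\,F(t)+D(t)=\frac14\int|H|^2\,d\mu+b\,\mu(N)+\int\langle X_t,\eta\rangle\,d\sigma, \tag{6}
$$
where
$$
F(t)=\int\frac{t}{(w+t)^2}\,d\mu\ge0,\qquad
D(t)=\int\Big(\big|X_t^\perp+\tfrac12H\big|^2+\frac{E}{w+t}\Big)\,dV\ge0 .
$$

### Step 3. The limit $t\downarrow0$

On the compact set $\operatorname{spt}\sigma$, which omits $p$, the fields $X_t$ converge uniformly to $\operatorname{ct}(r/2)\nabla r$. So the right side of (6) tends to the right side of (2), which we call $R$.

In particular, $D(t)$ stays bounded, and hence so do
$$
\int|X_t^\perp|^2\,dV\qquad\text{and}\qquad\int \frac{E}{w+t}\,dV .
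$$
Both integrands increase as $t\downarrow0$, so their limits are integrable by monotone convergence. Since $X_t^\perp$ converges pointwise, $D(t)$ converges by dominated convergence. Now (6) shows that
$$
L:=\lim_{t\downarrow0}F(t)\quad\text{exists, and}\quad 4L\le R .
$$

### Step 4. The limit is the density

It remains to show that $\Theta(p)$ exists and equals $L/\pi$. For a bounded Borel function $f$ on $[0,1]$, set
$$
\Lambda_tf=\int f\Big(\frac t{w+t}\Big)\,\frac{t}{(w+t)^2}\,d\mu .
$$
These functionals are positive, and their norms $F(t)$ stay bounded as $t\downarrow0$. Hence the continuous functions $f$ satisfying
$$
\lim_{t\downarrow0}\Lambda_tf=L\int_0^1f(u)\,du \tag{7}
$$
form a closed subspace of $C[0,1]$. This subspace contains $f_a(u)=(1+au)^{-2}$ for $|a|<1$, because
$$
\Lambda_tf_a=\frac{F((1+a)t)}{1+a}\longrightarrow\frac L{1+a}=L\int_0^1f_a(u)\,du .
$$
The map $a\mapsto f_a$ is smooth into $C[0,1]$, so the subspace also contains all the derivatives $\partial_a^kf_a|_{a=0}=(-1)^k(k+1)!\,u^k$. By the Weierstrass theorem, it is all of $C[0,1]$.

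Squeezing between continuous functions extends (7) to $f(u)=u^{-2}\,\mathbf 1_{[1/2,1]}(u)$. For this $f$, it reads
$$
\lim_{t\downarrow0}\frac{\mu\{w\le t\}}{t}=L .
$$
Finally, $w$ is strictly increasing in $r$ on the range allowed by (d), and $w/r^2\to1$ as $r\to0$. Therefore $\mu(\bar B_\rho(p))/\rho^2\to L$. So $\Theta(p)$ exists, and $4\pi\Theta(p)=4L\le R$. ∎

## 3. Remarks

**1. When the density is known to exist.** In this case, which includes immersed surfaces, Step 4 and the convergence of $D(t)$ are unnecessary. By Fubini's theorem,
$$
F(t)=\int_0^\infty\frac{\mu\{w\le ts\}}{ts}\,\frac{2s\,ds}{(1+s)^3},\qquad\text{where}\quad\int_0^\infty\frac{2s\,ds}{(1+s)^3}=1 .
$$
Fatou's lemma gives $\liminf_{t\downarrow0} F(t)\ge\pi\Theta(p)$. Then (2) follows by dropping $D(t)$ from (6).

**2. Sharpness.** In the 3-dimensional model space of curvature $b$, take a geodesic sphere of small radius $\rho$ passing through $p$. It has area $4\pi\operatorname{sn}^2(\rho)$, and
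$$
\tfrac14|H|^2+b=\operatorname{ct}^2(\rho)+b=\operatorname{sn}^{-2}(\rho).
$$
So equality holds in (2), and the coefficient of $\mu(N)$ cannot be lowered.

**3. Hessian comparison under (c).** Along a radial geodesic ending in $\operatorname{spt}\mu$, let $J\not\equiv0$ be a normal Jacobi field with $J(0)=0$. It has no other zero, by (a). The Jacobi equation and (c) give $|J|''\ge-b|J|$. Since $\operatorname{sn}\ge0$ by (d), the function $|J|'\operatorname{sn}-|J|\operatorname{sn}'$ is nondecreasing, and it starts at $0$. Thus
$$
\nabla^2r(J,J)=|J|\,|J|'\ge\operatorname{ct}(r)\,|J|^2 .
$$
Together with $\nabla^2r(\nabla r,\cdot)=0$, this is the estimate used in Section 2.

## Appendix. A curvature bound on the support alone is not enough

This appendix only justifies the form of hypothesis (c). It is not used in the proof of the theorem.

**Proposition.** *There are a complete metric on $\mathbb R^4$, for which $\mathbb R^4$ is geodesically star-shaped about $0$, and a closed embedded surface $\Sigma\ni0$, such that $K=-1$ near $\Sigma$ and $\frac14\int_\Sigma|H|^2<4\pi$.*

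Multiplying this metric by a small constant preserves $\int_\Sigma|H|^2$. It makes the area and diameter of $\Sigma$ arbitrarily small, and the curvature near $\Sigma$ arbitrarily negative. So for every $b$, inequality (3) fails if $K\le b$ is assumed only on $\operatorname{spt}\mu$.

*Proof.* Let $S=\mathbb H^2/\Gamma$ be a closed orientable hyperbolic surface. Consider the totally geodesic inclusions
$$
S\subset Z=\mathbb H^3/\Gamma\subset M=\mathbb H^4/\Gamma,
$$
and let $h$ be the metric of $M$. Fix $o\in S$ and $\varepsilon>0$ with $5\varepsilon<\operatorname{inj}_oM$. Take $p\in M\setminus Z$ very close to $o$, and put $B=\bar B_\varepsilon(p)$ and $r=d_M(p,\cdot)$. A $C^2$-small perturbation of $S$ inside $B$ gives a surface $\Sigma\subset S\cup B$ through $p$ with $\frac14\int_\Sigma|H|^2<4\pi$.

It suffices to find an embedding $\Phi$ of a neighbourhood of $S\cup B$ into $T_pM=\mathbb R^4$, with $\Phi(p)=0$, such that $g=\Phi_*h$ satisfies
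$$
g_x(x,v)=x\cdot v\qquad\text{for all }v\in\mathbb R^4. \tag{8}
$$
Indeed, (8) is preserved under convex combinations of metrics. Patching with the Euclidean metric then gives a complete metric on $\mathbb R^4$ that satisfies (8) and equals $\Phi_*h$ near $\Phi(\Sigma)$. By (8), the gradient of $|x|$ is the unit field $x/|x|$. So the rays from $0$ are minimising geodesics, and $\exp_0$ is the identity.

Inside $B_{4\varepsilon}(p)$, each geodesic from $p$ meets $Z$ at most once, and transversally. Hence $|\nabla^Zr|<1$ there, and $\exp_p^{-1}/r$ embeds the closed 3-disc $Z\cap\bar B_{2\varepsilon}(p)$ in $\mathbb S^3$. This embedding extends to an embedding $\omega:Z\to\mathbb S^3$. The reason is that $Z\cong S\times\mathbb R$ embeds in $\mathbb S^3$, and any two smooth embeddings of a closed 3-disc in $\mathbb S^3$ differ by a diffeomorphism of $\mathbb S^3$ (the disc theorem [Pa]).

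Choose a smooth function $\chi$ with $0\le\chi'\le1$ that is the identity on $[0,2\varepsilon]$ and constant on $[3\varepsilon,\infty)$. Put $\rho=\chi(r)$ on $Z$, so that $\rho>0$ and $|\nabla^Z\rho|<1$. Let $\nu$ be the unit field along $Z$ that has tangential part $\nabla^Z\rho$ and points away from the side containing $p$. It is smooth and transverse to $Z$, so $(q,s)\mapsto\exp_q(s\nu(q))$, with $q\in Z$, parametrises a thin neighbourhood of $S$. In these coordinates,
$$
h(\partial_s,\cdot)=d(\rho+s).
$$
This holds at $s=0$ by the choice of $\nu$, and it persists because the $s$-curves are unit-speed geodesics.

Define $\Phi=(\rho(q)+s)\,\omega(q)$ on this neighbourhood, and $\Phi=\exp_p^{-1}$ on $B_{3\varepsilon/2}(p)$. For small $|s|$ the definitions agree on the overlap, since $\rho=r$ and $\nu=\nabla r$ on $Z\cap B_{2\varepsilon}(p)$. Both maps are local diffeomorphisms. Both give (8), the first by the last display and the second by the Gauss lemma.

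Finally, $\Phi$ is injective on $S$ and on $B$, with $|\Phi|\le\varepsilon$ on $B$ and $|\Phi|>\varepsilon$ on $S\setminus B$. It is therefore injective on the compact set $S\cup B$, and hence an embedding on a neighbourhood of that set. ∎
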